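\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{amsmath,mathtools,stmaryrd,proof,framed}

\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\regr}{\mathsf{r}}
\newcommand{\regt}{\mathsf{t}}
\newcommand{\regc}{\mathsf{c}}
\newcommand{\code}[1]{\texttt{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\il}[3]{[#1]~#2~[#3]}
\newcommand{\sil}[3]{\langle #1\rangle~#2~\langle #3\rangle}
\newcommand{\ilrule}[1]{{\ensuremath{[\mathsf{#1}]}}}
\newcommand{\urule}[1]{{\ensuremath{[\mathsf{#1}\rangle}}}
\newcommand{\erid}{er\mbox{-}id}
\newcommand{\rel}[1]{\mathcal{R}_{#1}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\er}{\mathit{er}}
\newcommand{\true}{\text{true}}
\newcommand{\false}{\text{false}}
\newcommand{\emp}{\textbf{emp}}
\newcommand{\dealloc}{\not\mapsto{}}
\newcommand{\comp}{\text{comp}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\proofcase}[1]{\smallskip\noindent\textbf{Case} #1.\ }
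\setcopyright{none}

\begin{document}

\title{Completing the U-Turn: Exact Backward Replay of Incorrectness Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The U-Turn proof system of Ascari, Bruni, Gori and Raad replays a derivation of Incorrectness Logic (IL) backwards to obtain a triple of Sufficient Incorrectness Logic (SIL), so that reported errors come with inputs that trigger them. Its authors prove it sound and leave a question open: \emph{can every valid SIL triple that refines a provable IL triple be obtained from a suitable IL derivation?}
We show that the answer is no, and we determine the programs for which it is yes. For a while loop, it is yes exactly when the loop is equivalent to a finite unrolling.
We then extend U-Turn to derivations with unbounded loops, heaps and frames, and prove the extension sound and relatively complete in a stronger sense than the one asked for. Every valid IL triple has a single derivation, with linearly many rule applications, over which all valid judgments are provable. The SIL rule of consequence can be avoided precisely for the triples that are also valid in IL.
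Both results follow from an exact description of the judgments provable over an arbitrary derivation.
\end{abstract}

\maketitle

\section{Introduction}

A useful bug report says which error can occur and which inputs cause it. Incorrectness Logic (IL)~\cite{OHearn20}, like the earlier Reverse Hoare Logic~\cite{VriesK11}, addresses the first point: a triple $\il{P}{\regr}{Q}$ states that each state of $Q$ is reachable from $P$. Sufficient Incorrectness Logic (SIL)~\cite{AscariBGL25}, whose triples are also called Lisbon or backward under-approximate triples~\cite{MollerOH21}, addresses the second: $\sil{P}{\regr}{Q}$ states that each state of $P$ can reach $Q$. Incorrectness Separation Logic (ISL)~\cite{RaadBDDOV20} extends IL to heaps, and UNTer~\cite{RaadVO24} isolates a kernel of rules that are sound under both readings.

Ascari, Bruni, Gori and Raad~\cite{UTurn} proposed to let an IL derivation drive the search for a SIL proof. Their system, U-Turn, proves judgments $d\vdash\sil{P'}{\regr}{Q'}$, where $d$ is a derivation of $\il{P}{\regr}{Q}$, $P'\subseteq P$ and $Q'\subseteq Q$. They show that it is sound, that it finds a nonempty $P'$ for every nonempty $Q'\subseteq Q$, and that the resulting triple is valid in IL too if the SIL rule of consequence is not used~\cite[Th.~4.2, 4.5, 4.7]{UTurn}.

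\paragraph*{The Problem.}
These theorems do not say which causes of an error U-Turn can find. A fixed $d$ may ignore a branch of the program, so some valid judgments are unprovable. For this reason the authors ask about a weaker property~\cite[\S 4.3]{UTurn}: given a provable IL triple and a valid SIL triple that refines it, is there \emph{some} derivation of the former over which the latter is provable? Loops are an obstacle.

\begin{example}\label{ex:count}
Let $P\triangleq(\ok: x\ge 0)$, $Q\triangleq(\ok: x=0\land y=0)$ and
\[
\mathsf{count}\triangleq \code{y := 0};\ \bigl((\code{y := y+1})^*;\ \code{(y = x)?};\ \code{x := 0};\ \code{y := 0}\bigr).
\]
IL proves $\il{P}{\mathsf{count}}{Q}$ without entering the loop. The triple $\sil{P}{\mathsf{count}}{Q}$ is valid as well, but an input with $x=i$ needs exactly $i$ iterations. The derivations considered in~\cite{UTurn} can only unroll a loop a bounded number of times.
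\end{example}

IL has a rule for unbounded loops, the backwards variant rule, but U-Turn has no counterpart for it. Heaps are a second obstacle. The examples of~\cite{UTurn} use ISL, while the theorems are proved without heaps and no U-Turn frame rule is spelled out. The obvious one, which adds the same frame to both sides of the SIL triple, is unsound.

\begin{example}\label{ex:alloc}
Consider the ISL axiom $\il{\ok: x=u\land\emp}{\code{x := alloc()}}{\ok: x\mapsto -}$. A backward analysis can arrive here with any subset of the post. For the subset where $x=y$ it obtains the valid triple
\[
\sil{\ok: x=u\land y\neq 0\land\emp}{\code{x := alloc()}}{\ok: x=y\land x\mapsto -}.
\]
Framing with $y\mapsto -$ leaves the pre satisfiable and makes the post false.
\end{example}

This conflict between allocation, reachability and framing was noted by Zilberstein, Saliling and Silva~\cite[\S 2.2]{ZilbersteinSS24}, who resolve it by making such triples invalid. We need to keep them, because U-Turn must be able to trace back every subset of an IL post.

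\paragraph*{Contribution.}
We give U-Turn rules for backwards variants, existential quantifiers and frames, and prove three results.

First, we strengthen the three theorems of~\cite{UTurn} to an equivalence (Theorem~\ref{th:exact}). Each derivation $d$ determines a relation $\rel{d}$ that collects the executions it explores. Up to the side conditions in the definition of a judgment, U-Turn proves exactly the SIL triples of $\rel{d}$. Without the SIL rule of consequence, it proves exactly the triples that hold of $\rel{d}$ in both directions.

Second, we answer the open question in the negative, and we characterize both the triples and the programs for which the original system is complete (Theorem~\ref{th:basic} and Corollary~\ref{cor:basic}).

Third, we prove that the extended system is complete (Theorem~\ref{th:complete}). The question allows $d$ to depend on the SIL triple, but one $d$ with $O(|\regr|)$ nodes serves all of them. Proofs are finite, assertions are finite formulas, and heap commands are handled by small axioms. As usual~\cite{Cook78}, completeness is relative to an oracle for entailment. As a corollary we obtain a logic without consequence rules that proves exactly the triples valid in both IL and SIL.

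\paragraph*{Structure of the Paper.}
Section~\ref{sec:background} recalls the language and the existing proof systems. Section~\ref{sec:uturn} presents the new rules and the exactness theorem. Section~\ref{sec:complete} deals with completeness, and Section~\ref{sec:conclusions} concludes. Full proofs are in Appendix~\ref{sec:proofs}.

\section{Background}\label{sec:background}

For a relation $R$, we write $R\,A$ and $R^{-1}B$ for image and preimage, and $A\lhd R$ and $R\rhd B$ for the restrictions of its domain to $A$ and of its range to $B$. Composition $R;S$ applies $R$ first, and $\mathrm{id}_A$ is the identity on $A$.

\subsection{Regular Commands}
Commands use a finite set of program variables, integer polynomials $\code{a}$, and Boolean combinations $\code{b}$ of comparisons:
\begin{align*}
\regc ::={}& \code{skip}\mid\code{x := a}\mid\code{b?}\mid\code{x := nondet()}\mid\code{error()} &&\text{(plain atoms)}\\
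\mid{}& \code{x := alloc()}\mid\code{free(x)}\mid\code{x := [y]}\mid\code{[x] := y} &&\text{(heap atoms)}\\
\regr,\regt ::={}& \regc\mid\regr;\regr\mid\regr\boxplus\regr\mid\regr^*
\end{align*}
A while loop is a command of the form $(\code{b?};\regt)^*;(\lnot\code{b})\code{?}$.

A \emph{store} $s$ gives an integer to each program variable and carries a flag, $\ok$ or $\er$. A \emph{heap} is a finite partial map from $\setZ\setminus\{0\}$ to $\setZ\uplus\{\delta\}$, where $0$ is the null pointer and $\delta$ marks a deallocated cell. We write $h\mathbin{\#}g$ if two heaps have disjoint domains. A \emph{state} is a pair $\sigma=(s,h)$, and $\sigma\bullet g\triangleq(s,h\uplus g)$.

The semantics $\sem{\regr}$ is a relation on states. Atoms are the identity on $\er$ states. On $\ok$ states, plain atoms have their usual meaning and leave the heap unchanged; $\code{error()}$ just sets the flag to $\er$. Heap atoms behave as in ISL~\cite{RaadBDDOV20}:
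\begin{itemize}
\item $\code{x := alloc()}$ picks any nonzero address that is outside $\dom h$ or holds $\delta$, stores an arbitrary integer there and assigns the address to $x$.
\item If the dereferenced address holds an integer, then $\code{free(x)}$ replaces it with $\delta$, $\code{x := [y]}$ copies it to $x$, and $\code{[x] := y}$ replaces it with $s(y)$. If the address is $0$ or holds $\delta$, these commands just set the flag to $\er$. Otherwise they have no transition.
\end{itemize}
Sequence, choice and star denote composition, union and reflexive transitive closure. We write $s\approx_\regr s'$ if the two stores differ at most in the flag and in variables assigned by $\regr$.

In the \emph{plain setting} the heap is always empty, and heap atoms, spatial connectives and frames are omitted. This is the setting of the theorems of~\cite{UTurn}, with $\code{error()}$ made explicit. Unless stated otherwise, our results hold both with and without heaps.

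\subsection{Assertion Language}
Assertions may also mention \emph{logical variables}, drawn from an infinite set and never used in commands:
\[
P,Q ::= P\Rightarrow Q\mid\exists x.P\mid\code{b}\mid\ok\mid\sem{\regr}P\mid\sem{\regr}^{-1}P\mid\emp\mid\code{a}\mapsto\code{a}\mid\code{a}\dealloc\mid P*Q .
\]
Here $\code{a}\mapsto\code{a}'$ and $\code{a}\dealloc$ describe one-cell heaps with content $\code{a}'$ and $\delta$, respectively, while $\code{b}$ and $\ok$ do not constrain the heap. The assertion $P*Q$ holds of $(s,h\uplus g)$ if $P$ holds of $(s,h)$ and $Q$ of $(s,g)$. We abbreviate $\ok\land P$ by $\ok:P$, $\lnot\ok\land P$ by $\er:P$, and $\exists w.\,\code{a}\mapsto w$ by $\code{a}\mapsto-$.

An assertion $P$ denotes a set of states $P^\eta$ for each valuation $\eta$ of the logical variables, and we identify equivalent assertions. We also use $\eta$-indexed families of relations. Operations and inclusions on families are read pointwise, so $P\equiv\false$ means that $P^\eta$ is empty for every $\eta$.

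A family is \emph{definable} if it depends on finitely many logical variables and membership in it is first-order definable in $(\setZ,+,\cdot,<)$, under a fixed computable numbering of states. By G\"odel coding, such definitions may quantify over heaps, states and finite sequences of states. The following fact is standard; the coding of heaps follows Tatsuta, Chin and Al~Ameen~\cite{TatsutaCA09}.

\begin{lemma}[Expressiveness]\label{lem:expr}
A family of sets of states is denoted by an assertion if and only if it is definable. Both translations are effective.
\end{lemma}

We write $\comp(\regr,F)$ if $(s,g)\in F^\eta$ and $s\approx_\regr s'$ always imply $(s',g)\in F^\eta$. We write $A\perp B$ if $(s,h)\in A^\eta$ and $(s,g)\in B^\eta$ always imply $h\mathbin{\#}g$. For $S\subseteq\sem{\regr}$, the \emph{framing} of $S$ by $F$ is
\[
S\otimes F\triangleq\{((s,h\uplus g),(s',h'\uplus g))\mid((s,h),(s',h'))\in S,\ (s,g)\in F,\ h'\mathbin{\#}g\}.
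\]

\begin{lemma}[Framing]\label{lem:frame}
If $S\subseteq\sem{\regr}$ and $\comp(\regr,F)$, then $S\otimes F$ is well defined and
\[
S\otimes F\subseteq\sem{\regr},\qquad \ran(S\otimes F)=(\ran S)*F,\qquad \dom(S\otimes F)\subseteq(\dom S)*F .
\]
The last inclusion is an equality if $\ran S\perp F$.
\end{lemma}

\subsection{Incorrectness Logic}
The triple $\il{P}{\regr}{Q}$ is valid if $Q\subseteq\sem{\regr}P$, and $\sil{P}{\regr}{Q}$ is valid if $P\subseteq\sem{\regr}^{-1}Q$.

\begin{figure}[t]
\begin{framed}\footnotesize
\textbf{Basic rules}
\begin{gather*}
\infer[\ilrule{atom}]{\il{\ok:P}{\regc}{\sem{\regc}(\ok:P)}}{\regc\text{ plain}}\qquad
\infer[\ilrule{\erid}]{\il{\er:P}{\regr}{\er:P}}{}\qquad
\infer[\ilrule{iter0}]{\il{P}{\regr^*}{P}}{}\\[4pt]
\infer[\ilrule{seq}]{\il{P}{\regr_1;\regr_2}{Q}}{\il{P}{\regr_1}{M}\quad\il{M}{\regr_2}{Q}}\qquad
\infer[\ilrule{choice_i}]{\il{P}{\regr_1\boxplus\regr_2}{Q}}{\il{P}{\regr_i}{Q}}\qquad
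\infer[\ilrule{unroll}]{\il{P}{\regr^*}{Q}}{\il{P}{\regr^*;\regr}{Q}}\\[4pt]
\infer[\ilrule{disj}]{\il{P_1\lor P_2}{\regr}{Q_1\lor Q_2}}{\il{P_1}{\regr}{Q_1}\quad\il{P_2}{\regr}{Q_2}}\qquad
\infer[\ilrule{cons}]{\il{P}{\regr}{Q}}{P_1\subseteq P\quad\il{P_1}{\regr}{Q_1}\quad Q\subseteq Q_1}
\end{gather*}
\textbf{Further rules} ($n$ and $z$ are logical variables)
\begin{gather*}
\infer[\ilrule{var}]{\il{I[0/n]}{\regr^*}{\exists n\ge0.\,I}}{\il{n\ge0\land I}{\regr}{n\ge0\land I[n+1/n]}}\\[4pt]
\infer[\ilrule{exist}]{\il{\exists z.P}{\regr}{\exists z.Q}}{\il{P}{\regr}{Q}}\qquad
\infer[\ilrule{frame}]{\il{P*F}{\regr}{Q*F}}{\il{P}{\regr}{Q}\quad\comp(\regr,F)}
\end{gather*}
\textbf{Axioms} \ilrule{small} ($u,l,v$ are distinct logical variables)
\begin{gather*}
\il{\ok:x=u\land\emp}{\code{x := alloc()}}{\ok:x\mapsto-}\\
{\il{\ok:x=u\land l\dealloc}{\code{x := alloc()}}{\ok:x=l\land l\mapsto-}}\\
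{\il{\ok:x\mapsto v}{\code{free(x)}}{\ok:x\dealloc}}\qquad
{\il{\ok:x\mapsto v}{\code{[x] := y}}{\ok:x\mapsto y}}\\
{\il{\ok:x=u\land y\mapsto v}{\code{x := [y]}}{\ok:x=v\land y[u/x]\mapsto v}}\\
{\il{\ok:x=u\land E}{\regc}{\er:x=u\land E}}
\end{gather*}
In the last axiom, $\regc$ is $\code{free(x)}$, $\code{[x] := y}$ or $\code{x := [y]}$, and $E$ is $p\dealloc$ or $p=0\land\emp$, where $p$ is the variable that $\regc$ dereferences.
\end{framed}
\Description{Inference rules of Incorrectness Logic.}
\caption{Rules of Incorrectness (Separation) Logic.}\label{fig:il}
\end{figure}

A \emph{derivation} is a finite tree built from the rules in Fig.~\ref{fig:il}. It is \emph{basic} if it only uses the first group, which is the system of~\cite[Fig.~2]{UTurn}. Rule \ilrule{var} is the backwards variant rule of~\cite{OHearn20}. The remaining rules come from ISL, except that our error axioms record the value of $x$.

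We write derivations as terms, such as $\mathsf{seq}(d_1,d_2)$ or $\mathsf{var}_{n,I}(d_1)$, and $|d|$ is the number of nodes of $d$. Rules \ilrule{var} and \ilrule{exist} bind $n$ and $z$ in their subderivation, and we identify derivations that differ only in the names of bound variables.

\subsection{U-Turn}
The original rules of U-Turn are in the upper part of Fig.~\ref{fig:uturn}. Rule \urule{atom_0} gathers the separate rules that~\cite{UTurn} gives for each atom.

\begin{definition}[Validity~\cite{UTurn}]\label{def:valid}
The pair $(P',Q')$ \emph{refines} $\il{P}{\regr}{Q}$ if $\sil{P'}{\regr}{Q'}$ is valid, $P'\subseteq P$, $Q'\subseteq Q$, and $P'\equiv\false$ holds exactly when $Q'\equiv\false$. The judgment $d\vdash\sil{P'}{\regr}{Q'}$ is \emph{valid} if $(P',Q')$ refines the conclusion of $d$.
\end{definition}

\begin{figure}[t]
\begin{framed}\footnotesize
\textbf{Original rules}
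\begin{gather*}
\infer[\urule{atom_0}]{\mathsf{atom}\vdash\sil{P\land\sem{\regc}^{-1}Q'}{\regc}{Q'}}{Q'\subseteq Q}\qquad
\infer[\urule{empty}]{d\vdash\sil{\false}{\regr}{\false}}{}\\[4pt]
\infer[\urule{\erid}]{\mathsf{\erid}\vdash\sil{\er:Q'}{\regr}{\er:Q'}}{(\er:Q')\subseteq Q}\qquad
\infer[\urule{iter0}]{\mathsf{iter0}\vdash\sil{Q'}{\regr^*}{Q'}}{Q'\subseteq Q}\\[4pt]
\infer[\urule{seq}]{\mathsf{seq}(d_1,d_2)\vdash\sil{P'}{\regr_1;\regr_2}{Q'}}{d_1\vdash\sil{P'}{\regr_1}{M'}\quad d_2\vdash\sil{M'}{\regr_2}{Q'}}\qquad
\infer[\urule{disj}]{\mathsf{disj}(d_1,d_2)\vdash\sil{P_1'\lor P_2'}{\regr}{Q_1'\lor Q_2'}}{d_1\vdash\sil{P_1'}{\regr}{Q_1'}\quad d_2\vdash\sil{P_2'}{\regr}{Q_2'}}\\[4pt]
\infer[\urule{choice_i}]{\mathsf{choice}_i(d_1)\vdash\sil{P'}{\regr_1\boxplus\regr_2}{Q'}}{d_1\vdash\sil{P'}{\regr_i}{Q'}}\qquad
\infer[\urule{unroll}]{\mathsf{unroll}(d_1)\vdash\sil{P'}{\regr^*}{Q'}}{d_1\vdash\sil{P'}{\regr^*;\regr}{Q'}}\\[4pt]
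\infer[\urule{consIL}]{\mathsf{cons}(d_1)\vdash\sil{P'}{\regr}{Q'}}{d_1\vdash\sil{P'}{\regr}{Q'}\quad Q'\subseteq Q}\\[4pt]
\infer[\urule{consSIL}]{d\vdash\sil{P'}{\regr}{Q'}}{\false\not\equiv P'\subseteq P''\quad d\vdash\sil{P''}{\regr}{Q''}\quad Q''\subseteq Q'\subseteq Q}
\end{gather*}
\textbf{New rules}
\begin{gather*}
\infer[\urule{atom}]{d\vdash\sil{A\land\sem{\regc}^{-1}B}{\regc}{B\land\sem{\regc}A}}{d\text{ is }\mathsf{atom}\text{ or }\mathsf{small}\quad A\subseteq P\quad B\subseteq Q}\qquad
\infer[\urule{exist}]{\mathsf{exist}_z(d_1)\vdash\sil{\exists z.P'}{\regr}{\exists z.Q'}}{d_1\vdash\sil{P'}{\regr}{Q'}}\\[4pt]
\infer[\urule{var}]{\mathsf{var}_{n,I}(d_1)\vdash\sil{\exists k\ge0.\,J[0/n]}{\regr^*}{\exists k\ge0.\,J[k/n]}}{d_1\vdash\sil{0\le n<k\land J}{\regr}{0\le n<k\land J[n+1/n]}\quad(k\ge0\land J[0/n])\subseteq I[0/n]}\\[4pt]
\infer[\urule{frame}]{\mathsf{frame}_F(d_1)\vdash\sil{\exists\vec z.\,P'*F'}{\regr}{\exists\vec z.\,Q'*F'}}{d_1\vdash\sil{P'}{\regr}{Q'}\quad F'\subseteq F\quad\comp(\regr,F')\quad Q'\perp F'}
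\end{gather*}
In \urule{var} and \urule{frame}, the logical variables $k\neq n$ and $\vec z$ do not occur in the IL derivation, and the pre of the conclusion is not $\false$.
\end{framed}
\Description{Inference rules of U-Turn.}
\caption{The extended U-Turn system. In each rule, $P$ and $Q$ are the pre and post of the IL derivation that appears in the conclusion.}\label{fig:uturn}
\end{figure}

\section{U-Turn for Unbounded Loops and Frames}\label{sec:uturn}

The \emph{extended system} consists of all the rules in Fig.~\ref{fig:uturn}. From now on $\vdash$ refers to it, and $\vdash_0$ denotes provability without \urule{consSIL}.

Rule \urule{atom} brings the axiom schema of~\cite[\S 3]{UTurn} into U-Turn. Its instance $A=P$ is \urule{atom_0}. The other instances narrow the pre without appealing to \urule{consSIL}.

Rule \urule{var} uses two counters. The counter $n$ comes from the IL derivation and records how many iterations have been performed, which justifies reachability. The counter $k$ records how many will be performed in total, which justifies progress towards the post. Counting a prescribed number of iterations is the idea behind Harel's convergence rule~\cite{Harel79} and the loop subvariant rule of UNTer~\cite{RaadVO24}.

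\begin{example}
For the loop of Example~\ref{ex:count}, take $I\triangleq(\ok:x\ge0\land y=n)$ and $J\triangleq(\ok:x=k\land y=n)$. The premise of \urule{var} is an instance of \urule{atom}, and the conclusion is
\[
\sil{\ok:x\ge0\land y=0}{(\code{y := y+1})^*}{\ok:x\ge0\land y=x}.
\]
Rules \urule{atom} and \urule{seq} then give $\sil{P}{\mathsf{count}}{Q}$.
\end{example}

Rule \urule{frame} keeps the backward analysis local, since its first premise does not involve the frame. The variables $\vec z$ let a post correlate the two parts of the heap, as in $\exists z.\,x\mapsto z*y\mapsto z$. The condition $Q'\perp F'$ blocks Example~\ref{ex:alloc}, and it can be certified by two entailments. Indeed, let $\mathit{own}(l)\triangleq(l\mapsto-\lor l\dealloc)*\true$ for a fresh $l$. Then $Q'\perp F'$ holds if and only if some heap-independent $\pi$ satisfies $Q'\land\mathit{own}(l)\subseteq\pi$ and $F'\land\mathit{own}(l)\subseteq\lnot\pi$. For the forward direction, let $\pi$ say that $l$ is in the domain of some heap that satisfies $Q'$ with the current store.

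\begin{proposition}[Conservativity]\label{prop:conservative}
Over a basic derivation, the extended system and the original one prove the same judgments.
\end{proposition}

\subsection{The Executions of a Derivation}
Informally, $d$ explores an execution if that execution follows a code path chosen by $d$ and satisfies the assertions it meets on the way.

\begin{definition}\label{def:rel}
For a derivation $d$ of $\il{P}{\regr}{Q}$, the family of relations $\rel{d}$ is defined by:
\begin{align*}
\rel{\mathsf{atom}}=\rel{\mathsf{small}}&\triangleq\sem{\regc}\cap(P\times Q) &
\rel{\mathsf{\erid}}=\rel{\mathsf{iter0}}&\triangleq\mathrm{id}_P\\
\rel{\mathsf{seq}(d_1,d_2)}&\triangleq\rel{d_1};\rel{d_2} &
\rel{\mathsf{disj}(d_1,d_2)}&\triangleq\rel{d_1}\cup\rel{d_2}\\
\rel{\mathsf{choice}_i(d_1)}=\rel{\mathsf{unroll}(d_1)}&\triangleq\rel{d_1} &
\rel{\mathsf{cons}(d_1)}&\triangleq\rel{d_1}\rhd Q\\
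\rel{\mathsf{exist}_z(d_1)}^\eta&\triangleq\textstyle\bigcup_{v\in\setZ}\rel{d_1}^{\eta[z\mapsto v]} &
\rel{\mathsf{frame}_F(d_1)}&\triangleq\rel{d_1}\otimes F
\end{align*}
For $d=\mathsf{var}_{n,I}(d_1)$, an \emph{$\eta$-chain} of length $K\ge0$ is a sequence $\sigma_0,\dots,\sigma_K$ with $\sigma_0\in I^{\eta[n\mapsto0]}$ and $(\sigma_i,\sigma_{i+1})\in\rel{d_1}^{\eta[n\mapsto i]}$ for all $0\le i<K$. Then $\rel{d}^\eta$ consists of the pairs $(\sigma_0,\sigma_K)$ of all $\eta$-chains.
\end{definition}

The family $\rel{d}$ is unaffected by renaming bound variables and does not depend on variables absent from $d$.

\begin{lemma}\label{lem:cover}
If $d$ derives $\il{P}{\regr}{Q}$, then $\rel{d}$ is definable, $\rel{d}\subseteq\sem{\regr}$, $\dom\rel{d}\subseteq P$ and $\ran\rel{d}=Q$.
\end{lemma}

This relation determines everything that U-Turn can prove over $d$.

\begin{theorem}[Exactness]\label{th:exact}
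Let $d$ be any derivation of $\il{P}{\regr}{Q}$, and let $P',Q'$ be assertions.
\begin{enumerate}
\item $d\vdash_0\sil{P'}{\regr}{Q'}$ if and only if $P'\subseteq\rel{d}^{-1}Q'$ and $Q'\subseteq\rel{d}\,P'$.
\item $d\vdash\sil{P'}{\regr}{Q'}$ if and only if $P'\subseteq\rel{d}^{-1}Q'$, $Q'\subseteq Q$, and $P'\equiv\false$ implies $Q'\equiv\false$.
\end{enumerate}
In (1), $|d|$ rule applications suffice. In (2), it suffices to add one application of \urule{consSIL} at the root.
\end{theorem}
\begin{proof}[Proof sketch]
The condition in (1) is the Egli--Milner lifting of $\rel{d}$. We use its familiar reformulation: $P'$ and $Q'$ are the domain and range of a subrelation $S\subseteq\rel{d}$. Every U-Turn proof assembles such a subrelation from its leaves. Conversely, a definable $S\subseteq\rel{d}$ splits along the last rule of $d$ into subrelations whose domains and ranges form the premises of the matching U-Turn rule.
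\end{proof}

\subsection{Progress and Automation}
The results of~\cite{UTurn} now extend to all derivations, and their algorithm turns out to be optimal.

\begin{corollary}\label{cor:progress}
Let $d$ derive $\il{P}{\regr}{Q}$.
\begin{enumerate}
\item Every provable judgment over $d$ is valid. If it is provable without \urule{consSIL}, its triple is valid in IL too.
\item For every $Q'\subseteq Q$ we have $d\vdash_0\sil{\rel{d}^{-1}Q'}{\regr}{Q'}$. This pre contains every pre provable for $Q'$ over $d$, and it is nonempty if $Q'$ is.
\item For basic $d$ and nonempty $Q'\subseteq Q$, the algorithm \code{UTurn} of~\cite[\S 4.1]{UTurn} returns $\rel{d}^{-1}Q'$.
\end{enumerate}
\end{corollary}

G\"odel coding is needed only for \ilrule{var} and for heaps of unbounded size. Call an assertion \emph{symbolic} if it is a finite disjunction of formulas $\exists\vec z.\,\pi\land(H_1*\dots*H_m)$. Here $\pi$ is a Presburger formula over the variables and the flag, and each $H_i$ is $\emp$, $\code{a}\mapsto\code{a}'$ or $\code{a}\dealloc$, with linear expressions.

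\begin{proposition}\label{prop:decidable}
Suppose that the expressions of $\regr$ are linear, that $d$ does not use \ilrule{var}, and that $P'$, $Q'$ and all assertions of $d$, including frames, are symbolic. Then $\rel{d}^{-1}Q'$ is symbolic and computable, and provability of $\sil{P'}{\regr}{Q'}$ over $d$ is decidable, with or without \urule{consSIL}. If a proof exists, there is one whose triples are all symbolic.
\end{proposition}

\section{Completeness}\label{sec:complete}

\subsection{The Original System}\label{sec:basic}
In this subsection we work in the plain setting. Let $\sem{\regr}_m$ be defined like $\sem{\regr}$, except that each entry to a loop allows at most $m$ iterations: $\sem{\regt^*}_m\triangleq\bigcup_{i\le m}(\sem{\regt}_m)^i$.

\begin{theorem}\label{th:basic}
Suppose that $\il{P}{\regr}{Q}$ has a basic derivation and that $(P',Q')$ refines it. The following are equivalent:
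\begin{enumerate}
\item the original system proves $d\vdash\sil{P'}{\regr}{Q'}$ for some basic derivation $d$ of $\il{P}{\regr}{Q}$;
\item $P'\subseteq\sem{\regr}_m^{-1}Q'$ for some $m\ge0$.
\end{enumerate}
\end{theorem}

Say that the original system is \emph{complete for $\regr$} if (1) holds for all $P,Q,P',Q'$ that satisfy the hypotheses of the theorem. The question of~\cite{UTurn} is whether it is complete for every $\regr$. It is not: in Example~\ref{ex:count}, with $P'=P$ and $Q'=Q$, an input with $x=m+1$ violates (2). The general answer is as follows.

\begin{corollary}\label{cor:basic}
The original system is complete for $\regr$ if and only if for every $j$ there is an $m$ such that $\sem{\regr}\rhd\ran\sem{\regr}_j\subseteq\sem{\regr}_m$. In particular, it is complete for loop-free commands. If $\regr$ is a star or a while loop, it is complete for $\regr$ if and only if $\sem{\regr}=\sem{\regr}_m$ for some $m$.
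\end{corollary}

One might try to keep basic derivations and strengthen only the backward rules, for instance by reusing the subderivation of a loop body many times. This does not work.

\begin{proposition}\label{prop:unavoidable}
Let $d$ be a basic derivation for $\mathsf{count}$ with $N$ leaves. Every $\ok$ state in the pre of a leaf for $\code{y := y+1}$ satisfies $y\le N$.
\end{proposition}

The only terminating execution from an $\ok$ input with $x>N+1$ performs an increment from $y=N+1$, and no leaf of $d$ covers this step. A backward analysis that keeps its assertions inside those of $d$ therefore misses that input, however it recombines the leaves. So the IL derivations themselves must be enlarged.

\subsection{The Extended System}
Call a derivation $d$ of $\il{P}{\regr}{Q}$ \emph{full} if $\rel{d}=\sem{\regr}\cap(P\times Q)$. These are exactly the derivations over which U-Turn is complete in the traditional sense.

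\begin{proposition}\label{prop:full}
All valid judgments over $d$ are provable if and only if $d$ is full.
\end{proposition}

Our main result is that full derivations always exist.

\begin{theorem}[Completeness]\label{th:complete}
From every valid triple $\il{P}{\regr}{Q}$ one can compute a derivation $d$ of it, with $|d|=O(|\regr|)$, such that for all assertions $P',Q'$:
\begin{enumerate}
\item $d\vdash\sil{P'}{\regr}{Q'}$ if and only if $(P',Q')$ refines $\il{P}{\regr}{Q}$;
\item $d\vdash_0\sil{P'}{\regr}{Q'}$ if and only if $P'\subseteq P$, $Q'\subseteq Q$, and both $\sil{P'}{\regr}{Q'}$ and $\il{P'}{\regr}{Q'}$ are valid.
\end{enumerate}
The U-Turn proofs can be taken to have $O(|\regr|)$ rule applications.
\end{theorem}
\begin{proof}[Proof sketch]
It is not enough to derive the strongest post: the derivation in Example~\ref{ex:count} does so and still misses most executions. By induction on $\regr$ we build a derivation whose relation is all of $P\lhd\sem{\regr}$. For a loop, the variant at $n$ is the set of states reachable from $P$ in exactly $n$ iterations. For a heap atom, we extend each small axiom with the largest frame that keeps its pre inside $P$. One application of \ilrule{cons} then gives a full derivation, and Theorem~\ref{th:exact} applies.
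\end{proof}

\subsection{Relation with UNTer and Other Complete Logics}
IL and SIL are each known to be complete~\cite{OHearn20,AscariBGL25}. The kernel of UNTer becomes complete for either logic when the corresponding rule of consequence is added~\cite{RaadVO24}. Ascari et al.\ point out the lack of a completeness result for triples valid in both logics, and they supply one for atomic commands~\cite[\S 2.6, \S 3]{UTurn}. Theorem~\ref{th:complete} gives one for all commands.

Let $\mathsf{K}$ be obtained from Fig.~\ref{fig:uturn} as follows. Remove \urule{atom_0}, \urule{consIL} and \urule{consSIL}. From the other rules, erase the IL derivations and all side conditions that refer to them or to their assertions $P,Q,I,F$.

\begin{corollary}\label{cor:kernel}
The system $\mathsf{K}$ proves exactly the triples that are valid in both IL and SIL, each with $O(|\regr|)$ rule applications.
\end{corollary}

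Note that $\mathsf{K}$ differs from the kernel of UNTer, in particular in its axioms and its frame rule.

Two other completeness results are close to ours. Lee and Nakazawa~\cite{LeeN25} prove a variant of ISL relatively complete, using infinite disjunctions both in assertions and in proofs. Their result concerns forward triples only. Hyper Hoare Logic~\cite{DardinierM24} is complete for properties of sets of executions, which include both kinds of triples, by means of assertions about sets of states. Neither work considers one proof guided by another.

\section{Conclusions}\label{sec:conclusions}

U-Turn proves precisely what the executions explored by an IL derivation justify, so any missing cause of an error was already dropped in the forward pass. If that pass can only unroll loops, some causes may be dropped by every derivation. With backwards variants, a single derivation retains all of them, even in the presence of heaps and frames. Our linear bounds count rule applications. Outside the fragment of Proposition~\ref{prop:decidable}, the assertions involved may be large and entailment between them is undecidable.

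\paragraph*{Future Works.}
We have not treated procedures, nor the dual system Turn-U of~\cite[\S 4.2]{UTurn}, which replays SIL derivations forwards. With heaps, Turn-U is not a mirror image of U-Turn, because Lemma~\ref{lem:frame} is asymmetric. It would also be useful to extend Proposition~\ref{prop:decidable} to restricted classes of backwards variants and to inductive heap predicates.

\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:expr}]
Operations on stores and heaps are computable and $\sem{\regr}$ is recursively enumerable. Hence every assertion is definable, by induction on its syntax.

Conversely, fix a computable enumeration $(g_v)_{v\in\setZ}$ of the heaps. The decidable predicates $g_z(l)=w$ and $g_z(l)=\delta$ are expressed by formulas of arithmetic, which are assertions. The assertion
\[
\mathit{Heap}(z)\triangleq\forall l,w.\ \bigl((l\mapsto w*\true)\Leftrightarrow g_z(l)=w\bigr)\land\bigl((l\dealloc*\true)\Leftrightarrow g_z(l)=\delta\bigr)
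\]
holds exactly when the current heap is $g_{\eta(z)}$. A definable family is given by two formulas $\varphi_\ok,\varphi_\er$ of arithmetic in the logical variables, the program variables and a fresh heap index $z$. It is denoted by $\exists z.\,\mathit{Heap}(z)\land((\ok:\varphi_\ok)\lor(\er:\varphi_\er))$. In the plain setting, omit $z$ and $\mathit{Heap}(z)$.
\end{proof}

From now on we use definable families of sets as assertions without further mention.

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Every pair $((s,h),(s',h'))\in\sem{\regr}$ has three properties: $\dom h\subseteq\dom h'$; $s\approx_\regr s'$; and it remains in $\sem{\regr}$ when a heap $g\mathbin{\#}h'$ is added on both sides. For atoms this is by inspection. It extends to all commands by induction, since a heap disjoint from the final heap is disjoint from the intermediate ones.

Thus $S\otimes F$ is well defined and contained in $\sem{\regr}$. Moreover $(s,g)\in F$ if and only if $(s',g)\in F$, which gives the claims on range and domain.

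Finally, suppose $\ran S\perp F$, $(s,h)\in\dom S$ and $(s,g)\in F$. Choose an $S$-successor $(s',h')$ of $(s,h)$. Then $(s',g)\in F$, so $h'\mathbin{\#}g$, and $(s,h\uplus g)\in\dom(S\otimes F)$.
\end{proof}

The next lemma plays the role of the footprint property of~\cite{RaadBDDOV20}.

\begin{lemma}\label{lem:small}
Let $\regc$ be a heap atom, and let $\il{A}{\regc}{B}$ range over its small axioms.
\begin{enumerate}
\item Each axiom is valid.
\item If $(s,h),(s_0,h_0)\in A^\eta$ and $s\approx_\regc s_0$, then $(s,h)=(s_0,h_0)$.
\item Every transition of $\regc$ from an $\ok$ state is $(\sigma\bullet g,\sigma'\bullet g)$ for some heap $g$ and some $(\sigma,\sigma')\in\sem{\regc}\cap(A^\eta\times B^\eta)$, for a suitable axiom and suitable values $\eta(u),\eta(l),\eta(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $A$ fixes the flag, fixes $x$ if $\regc$ assigns it, and determines the heap from the store and $\eta$. This gives (2).

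For (1), take a state of $B^\eta$. Reset its flag to $\ok$, reset $x$ to $\eta(u)$ if $\regc$ assigns $x$, and take the heap prescribed by $A$. The result is a $\regc$-predecessor in $A^\eta$.

For (3), let $g$ be the initial heap without the address that is allocated or dereferenced. Give $u$ the old value of $x$, give $l$ that address, and give $v$ its old content if this is an integer. The two allocation axioms cover a fresh and a deallocated address. For the other atoms, the three axioms cover a live cell, a deallocated cell and the null pointer.
\end{proof}

\subsection{Exactness}

\begin{proof}[Proof of Proposition~\ref{prop:conservative}]
Over a basic derivation, the only applicable new rule is \urule{atom}. Its conclusion is $\sil{\dom S}{\regc}{\ran S}$ for $S=\sem{\regc}\cap(A\times B)$. If $S$ is empty for all $\eta$, use \urule{empty}. Otherwise apply \urule{atom_0} with $Q'=\ran S$. The resulting pre contains $\dom S$, so \urule{consSIL} concludes.
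\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
By induction on $d$. Each clause of Definition~\ref{def:rel} preserves definability. For \ilrule{atom} and \ilrule{small}, the equality $\ran\rel{d}=Q$ is the validity of the axiom. For \ilrule{seq}, we have $\dom\rel{d_2}\subseteq M=\ran\rel{d_1}$, so the composition has range $\ran\rel{d_2}$. For \ilrule{var}, the same argument shows, by induction on $K$, that the last states of the $\eta$-chains of length $K$ form exactly $I^{\eta[n\mapsto K]}$. For \ilrule{frame}, apply Lemma~\ref{lem:frame}. The remaining claims are immediate from the definition.
\end{proof}

\begin{lemma}\label{lem:sound}
If $d$ derives $\il{P}{\regr}{Q}$ and $d\vdash\sil{X}{\regr}{Y}$, then there is a family $S\subseteq\rel{d}$ such that:
\begin{enumerate}
\item[(a)] $\dom S=X$ and $\ran S\subseteq Y\subseteq Q$;
\item[(b)] $\ran S=Y$ if the proof does not use \urule{consSIL};
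\item[(c)] $X\equiv\false$ implies $Y\equiv\false$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the U-Turn proof. Let $S_1,S_2$ be the families obtained for the premises. Point (c) follows from (b) at the leaves, is vacuous for \urule{consSIL}, \urule{var} and \urule{frame}, and is inherited from the premises in the other rules. We check (a) and (b).

\proofcase{\urule{atom}, \urule{atom_0}}
Take $S=\sem{\regc}\cap(A\times B)$, with $A=P$ and $B=Q'$ for \urule{atom_0}.

\proofcase{\urule{\erid}, \urule{iter0}, \urule{empty}}
Take $S=\mathrm{id}_Y$.

\proofcase{\urule{disj}}
Take $S=S_1\cup S_2$.

\proofcase{\urule{seq}}
Take $S=S_1;S_2$. Since $\ran S_1\subseteq M'=\dom S_2$, we have $\dom S=\dom S_1$. Also $\ran S\subseteq\ran S_2$, with equality if $\ran S_1=M'$.

\proofcase{\urule{choice_i}, \urule{unroll}, \urule{consIL}}
Take $S=S_1$. For \urule{consIL}, the side condition gives $\ran S\subseteq Q$, so $S\subseteq\rel{d_1}\rhd Q$.

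\proofcase{\urule{consSIL}}
Take $S=X\lhd S_1$.

\proofcase{\urule{exist}}
Take $S^\eta=\bigcup_v S_1^{\eta[z\mapsto v]}$. Domain and range commute with unions.

\proofcase{\urule{var}}
Fix $\eta$. Write $J_{i,K}$ and $S_{i,K}$ for the values of $J$ and $S_1$ at $\eta[n\mapsto i,k\mapsto K]$, and write $I_i$ for $I^{\eta[n\mapsto i]}$. As $k$ does not occur in $d$, for $0\le i<K$ the inductive hypothesis gives
\[
S_{i,K}\subseteq\rel{d_1}^{\eta[n\mapsto i]},\qquad\dom S_{i,K}=J_{i,K},\qquad\ran S_{i,K}\subseteq J_{i+1,K}\subseteq I_{i+1}.
\]
The side condition gives $J_{0,K}\subseteq I_0$ for all $K\ge0$. Hence
\[
T_K\triangleq\mathrm{id}_{J_{0,K}};S_{0,K};\dots;S_{K-1,K}
\]
is contained in $\rel{d}^\eta$. As in the case of \urule{seq}, $\dom T_K=J_{0,K}$ and $\ran T_K\subseteq J_{K,K}\subseteq I_K$, and $\ran T_K=J_{K,K}$ if \urule{consSIL} is not used. Take $S^\eta=\bigcup_{K\ge0}T_K$.

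\proofcase{\urule{frame}}
Let $T=S_1\otimes F'$, which is contained in $\rel{d_1}\otimes F=\rel{d}$. From $\ran S_1\subseteq Q'$ we get $\ran S_1\perp F'$. Lemma~\ref{lem:frame} then gives $\dom T=P'*F'$ and
\[
\ran T=(\ran S_1)*F'\subseteq Q'*F'\subseteq Q,
\]
where the first inclusion is an equality if \urule{consSIL} is not used. Neither $\rel{d}$ nor $Q$ depends on $\vec z$, so we can take $S^\eta=\bigcup_{\vec v}T^{\eta[\vec z\mapsto\vec v]}$.
\end{proof}

\begin{lemma}\label{lem:replay}
If $d$ is a derivation for $\regr$ and $S\subseteq\rel{d}$ is definable, then $d\vdash_0\sil{\dom S}{\regr}{\ran S}$, with at most $|d|$ rule applications.
\end{lemma}
\begin{proof}
By induction on $|d|$. If $S$ is empty for all $\eta$, use \urule{empty}. Otherwise $\dom S\not\equiv\false$, as \urule{var} and \urule{frame} require. We inspect the last rule of $d$. In each inductive case we give definable families $S_i\subseteq\rel{d_i}$, apply the inductive hypothesis to them, and conclude with the matching U-Turn rule.

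\proofcase{\ilrule{atom}, \ilrule{small}}
Use \urule{atom} with $A=\dom S$ and $B=\ran S$. Since $S\subseteq\sem{\regc}$, we have $A\subseteq\sem{\regc}^{-1}B$ and $B\subseteq\sem{\regc}A$, so the conclusion is $\sil{A}{\regc}{B}$.

\proofcase{\ilrule{\erid}, \ilrule{iter0}}
Here $\dom S=\ran S\subseteq Q$, so the matching rule applies.

\proofcase{\ilrule{choice_i}, \ilrule{unroll}, \ilrule{cons}}
Take $S_1=S$. The side condition of \urule{consIL} holds because $\ran S\subseteq\ran\rel{d}=Q$.

\proofcase{\ilrule{disj}}
Take $S_i=S\cap\rel{d_i}$, so that $S=S_1\cup S_2$.

\proofcase{\ilrule{seq}}
Consider the triples $(\sigma,\tau,\sigma')$ with $(\sigma,\tau)\in\rel{d_1}$, $(\tau,\sigma')\in\rel{d_2}$ and $(\sigma,\sigma')\in S$. Let $S_1$ collect their pairs $(\sigma,\tau)$ and $S_2$ their pairs $(\tau,\sigma')$. Then $\ran S_1=\dom S_2$. Each pair of $S$ extends to such a triple, so $\dom S_1=\dom S$ and $\ran S_2=\ran S$.

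\proofcase{\ilrule{exist}}
Rename $z$ so that $S$ does not depend on it, and take $S_1=S\cap\rel{d_1}$. Then $\bigcup_vS_1^{\eta[z\mapsto v]}=S^\eta\cap\rel{d}^\eta=S^\eta$. Thus $\exists z.\dom S_1=\dom S$ and $\exists z.\ran S_1=\ran S$.

\proofcase{\ilrule{var}}
Rename $n$ so that $S$ does not depend on it, and choose $k$ fresh for $d$ and $S$. Call an $\eta$-chain $\sigma_0,\dots,\sigma_K$ \emph{good} if $(\sigma_0,\sigma_K)\in S^\eta$. This notion does not depend on $\eta(n)$ or $\eta(k)$. With $i=\eta(n)$ and $K=\eta(k)$, put
\begin{align*}
J^\eta&\triangleq\{\sigma_i\mid0\le i\le K\text{ and }\sigma_0,\dots,\sigma_K\text{ is a good $\eta$-chain}\},\\
S_1^\eta&\triangleq\{(\sigma_i,\sigma_{i+1})\mid0\le i<K\text{ and }\sigma_0,\dots,\sigma_K\text{ is a good $\eta$-chain}\}.
\end{align*}
Both families are definable, $S_1\subseteq\rel{d_1}$, and
\[
\dom S_1=(0\le n<k\land J),\qquad\ran S_1=(0\le n<k\land J[n+1/n]).
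\]
So the inductive hypothesis gives the first premise of \urule{var}. The second holds because chains start in $I[0/n]$. Every pair of $S^\eta$ is the pair of endpoints of a good $\eta$-chain. Hence $\exists k\ge0.\,J[0/n]$ is $\dom S$, and $\exists k\ge0.\,J[k/n]$ is $\ran S$.

\proofcase{\ilrule{frame}}
Choose $\vec z$ fresh for $d$ and $S$, and a computable map $\vec v\mapsto g_{\vec v}$ whose image contains every heap occurring in $F$. One variable and an enumeration of all heaps always suffice. With $g=g_{\eta(\vec z)}$, let $F'^\eta$ consist of the states of $F^\eta$ whose heap is $g$. Let $S_1^\eta$ consist of the pairs $((s,h),(s',h'))\in\rel{d_1}^\eta$ such that
\[
(s,g)\in F^\eta,\qquad h'\mathbin{\#}g,\qquad((s,h\uplus g),(s',h'\uplus g))\in S^\eta .
\]
By construction, $F'\subseteq F$, $\comp(\regr,F')$ and $\ran S_1\perp F'$. Each pair of $S^\eta\subseteq(\rel{d_1}\otimes F)^\eta$ is obtained by framing with some $g_{\vec v}$, so
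\[
S^\eta=\textstyle\bigcup_{\vec v}(S_1\otimes F')^{\eta[\vec z\mapsto\vec v]}.
\]
By Lemma~\ref{lem:frame}, $\dom S=\exists\vec z.\,(\dom S_1)*F'$ and $\ran S=\exists\vec z.\,(\ran S_1)*F'$. These form the conclusion of \urule{frame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Lemma~\ref{lem:sound} shows that the conditions are necessary. Conversely, let $S=\rel{d}\cap(P'\times Q')$. If $P'\subseteq\rel{d}^{-1}Q'$ then $\dom S=P'$, so Lemma~\ref{lem:replay} gives
\[
d\vdash_0\sil{P'}{\regr}{Q'\land\rel{d}\,P'}.
\]
Under the conditions of (1), this is the desired judgment. Under those of (2), use \urule{empty} if $P'\equiv\false$, and otherwise enlarge the post to $Q'$ by \urule{consSIL}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:progress}]
Point (1) follows from Theorem~\ref{th:exact} and Lemma~\ref{lem:cover}.

For (2), $Q'\subseteq Q=\ran\rel{d}$ implies $Q'\subseteq\rel{d}(\rel{d}^{-1}Q')$. All the claims then follow from Theorem~\ref{th:exact}.

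For (3), we recall the clauses of the algorithm. It returns $P\land\sem{\regc}^{-1}Q'$ at atoms and $Q'$ at the other leaves. At \ilrule{seq} it feeds the result for $d_2$ to $d_1$. At \ilrule{disj} it joins the results for $Q'\land Q_1$ and $Q'\land Q_2$, taking $\false$ for an empty one. At the remaining rules it passes $Q'$ to the premise. By Definition~\ref{def:rel} and Lemma~\ref{lem:cover}, $\rel{d}^{-1}Q'$ satisfies the same recursion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decidable}]
A \emph{listing} of a heap with at most $N$ cells is a sequence of $N$ triples (tag, address, content) that enumerates its cells once each, in any order. The tag marks an entry as live, deallocated or unused. Being a listing, equality of listed heaps, disjoint union, and the transitions of a linear atom between listed heaps are all Presburger conditions.

Call a family of tuples of states \emph{tame} if its heaps have bounded size and membership in it is a Presburger condition on stores, listings and finitely many logical variables. Symbolic assertions are tame. Conversely, a tame family of sets is symbolic: split on the tags and quantify over addresses and contents.

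Tame families are effectively closed under union, intersection, product, projection, composition, quantification of logical variables and $\otimes$. Hence $\rel{d}$ and $\rel{d}^{-1}Q'$ are effectively tame, and the conditions of Theorem~\ref{th:exact} are Presburger sentences, which are decidable.

Finally, in Lemma~\ref{lem:replay} every case other than \ilrule{var} builds tame families from a tame $S$. For \ilrule{frame}, we let $\vec z$ range over listings as long as the size bound of $F$, and map other tuples to the empty heap.
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:canonical}
From $P$ and $\regr$ one can compute a derivation $D(P,\regr)$ of $\il{P}{\regr}{\sem{\regr}P}$ with $O(|\regr|)$ nodes and $\rel{D(P,\regr)}=P\lhd\sem{\regr}$.
\end{lemma}
\begin{proof}
By induction on $\regr$. By Lemma~\ref{lem:cover}, it suffices to build a derivation with pre $P$ whose relation contains $P\lhd\sem{\regr}$: equality follows, and the post is the range of the relation. Each case is effective by Lemma~\ref{lem:expr} and adds a bounded number of nodes.

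\proofcase{plain atom}
Join \ilrule{atom} for $\ok:P$ and \ilrule{\erid} for $\er:P$ by \ilrule{disj}.

\proofcase{heap atom $\regc$}
Choose $u,l,v$ fresh for $P$. For each small axiom $\il{A}{\regc}{B}$, let
\[
G^\eta\triangleq\{(s,g)\mid(s_0,h_0\uplus g)\in P^\eta\text{ for all }(s_0,h_0)\in A^\eta\text{ with }s_0\approx_\regc s\text{ and }h_0\mathbin{\#}g\}.
\]
This is a separating implication quantified over the modified part of the store, as in the derivation of backward axioms from small ones~\cite{OHearnRY01}. By definition, $\comp(\regc,G)$ and $A*G\subseteq P$. Apply \ilrule{frame} with $G$, then \ilrule{exist} to $u,l,v$, then \ilrule{cons} to enlarge the pre to $P$ while keeping the post. Use \ilrule{disj} to join these derivations, of which there are at most three, with \ilrule{\erid} for $\er:P$.

Now take a transition from an $\ok$ state of $P^\eta$. Write it as $(\sigma\bullet g,\sigma'\bullet g)$ by Lemma~\ref{lem:small}(3), for a valuation $\eta'$ that differs from $\eta$ only on $u,l,v$. Let $s$ be the store of $\sigma$. By Lemma~\ref{lem:small}(2), $\sigma$ is the only state of $A^{\eta'}$ whose store is $\approx_\regc s$. Since $\sigma\bullet g\in P^\eta=P^{\eta'}$, we get $(s,g)\in G^{\eta'}$. So the transition belongs to the relation of the derivation at $\eta$.

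\proofcase{$\regr_1;\regr_2$}
Take $\mathsf{seq}(D(P,\regr_1),D(\sem{\regr_1}P,\regr_2))$.

\proofcase{$\regr_1\boxplus\regr_2$}
Take $\mathsf{disj}(\mathsf{choice}_1(D(P,\regr_1)),\mathsf{choice}_2(D(P,\regr_2)))$.

\proofcase{$\regt^*$}
Choose $n$ fresh for $P$. Let $I^\eta\triangleq\sem{\regt}^{\eta(n)}P^\eta$ if $\eta(n)\ge0$, and $I^\eta\triangleq\emptyset$ otherwise. This family is definable, and
\[
I\equiv(n\ge0\land I),\qquad\sem{\regt}I\equiv(n\ge0\land I[n+1/n]),\qquad I[0/n]\equiv P.
\]
So $\mathsf{var}_{n,I}(D(I,\regt))$ is a derivation with pre $P$. In any sequence of $\regt$-transitions from $P^\eta$, the state after $i$ steps lies in $I^{\eta[n\mapsto i]}$. By the inductive hypothesis, the sequence is an $\eta$-chain.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
Suppose that $d$ is full and that $(P',Q')$ refines its conclusion. Every transition from $P'$ to $Q'$ lies in $\rel{d}$. Hence $P'\subseteq\rel{d}^{-1}Q'$, and Theorem~\ref{th:exact}(2) applies.

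Conversely, let $(\sigma,\sigma')\in\sem{\regr}\cap(P^\eta\times Q^\eta)$. Define $P'$ and $Q'$ to be $\{\sigma\}$ and $\{\sigma'\}$ at the valuations that agree with $\eta$ on the variables of $d$, and to be empty elsewhere. These families are definable and give a valid judgment. If it is provable, then $(\sigma,\sigma')\in\rel{d}^\eta$ by Theorem~\ref{th:exact}(2). The other inclusion required for fullness is Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
Since $Q\subseteq\sem{\regr}P$, the tree $d=\mathsf{cons}(D(P,\regr))$ derives $\il{P}{\regr}{Q}$. By Lemma~\ref{lem:canonical}, $\rel{d}=\sem{\regr}\cap(P\times Q)$. For this relation, the conditions in points (2) and (1) of Theorem~\ref{th:exact} become those in points (1) and (2) of the statement. The same theorem bounds the size of the proofs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
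For soundness, repeat the induction of Lemma~\ref{lem:sound} with $\sem{\regr}$ in place of $\rel{d}$, omitting the claim $Y\subseteq Q$. The erased side conditions served only to establish that claim and $S\subseteq\rel{d}$. The inclusion $S\subseteq\sem{\regr}$ holds in each case by the definition of the semantics, its independence of $\eta$, and Lemma~\ref{lem:frame}. So each provable triple is $\sil{\dom S}{\regr}{\ran S}$ for some $S\subseteq\sem{\regr}$, and it is valid in both logics.

For completeness, apply Theorem~\ref{th:complete}(2) with $P=P'$ and $Q=Q'$, and erase the derivations from the proof. Applications of \urule{consIL} become repetitions of a triple and can be deleted. Rule \urule{atom_0} is not used by Lemma~\ref{lem:replay}.
\end{proof}

\subsection{Basic Derivations}
As in Section~\ref{sec:basic}, we work in the plain setting.

\begin{lemma}\label{lem:bounded}
\begin{enumerate}
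\item If $d$ is a basic derivation for $\regr$ with at most $m$ applications of \ilrule{unroll}, then $\rel{d}\subseteq\sem{\regr}_m$.
\item For all $P$, $\regr$ and $m$ there is a basic derivation $D_m(P,\regr)$ with pre $P$ and relation $P\lhd\sem{\regr}_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point (1) is by induction on $d$. The relation $\sem{\regr}_m$ grows with $m$ and contains the identity on $\er$ states. For \ilrule{unroll}, use $\sem{\regt^*}_{m-1};\sem{\regt}_{m-1}\subseteq\sem{\regt^*}_m$. The other cases are immediate.

For (2), treat atoms, sequence and choice as in Lemma~\ref{lem:canonical}. For $\regt^*$, let $e_0$ be \ilrule{iter0} on $P$, and let
\[
e_{i+1}\triangleq\mathsf{unroll}\bigl(\mathsf{seq}(e_i,D_m((\sem{\regt}_m)^iP,\regt))\bigr).
\]
By induction on $i$, the relation of $e_i$ is $P\lhd(\sem{\regt}_m)^i$. Join $e_0,\dots,e_m$ by \ilrule{disj}.
\end{proof}

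\begin{proof}[Proof of Theorem~\ref{th:basic}]
Point (1) implies (2) by Theorem~\ref{th:exact}(2) and Lemma~\ref{lem:bounded}(1).

Assume (2). Applying Lemmas~\ref{lem:cover} and~\ref{lem:bounded}(1) to the given basic derivation, we get $Q\subseteq\sem{\regr}_jP$ for some $j$. We may assume $m\ge j$. Then $d=\mathsf{cons}(D_m(P,\regr))$ is a basic derivation of $\il{P}{\regr}{Q}$ with $\rel{d}=\sem{\regr}_m\cap(P\times Q)$. As $P'\subseteq P$ and $Q'\subseteq Q$, we have $P'\subseteq\rel{d}^{-1}Q'$. Theorem~\ref{th:exact}(2) and Proposition~\ref{prop:conservative} give (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:basic}]
Suppose the condition holds. If $\il{P}{\regr}{Q}$ has a basic derivation, then $Q\subseteq\ran\sem{\regr}_j$ for some $j$. So a single $\sem{\regr}_m$ contains all transitions into $Q$, and every refinement satisfies Theorem~\ref{th:basic}(2).

Conversely, assume completeness for $\regr$ and fix $j$. Let $Q=\ran\sem{\regr}_j$, so that $D_j(\true,\regr)$ derives $\il{\true}{\regr}{Q}$. Let $Q'^\eta$ be the intersection of $Q$ with the singleton of the state numbered $\eta(z)$, and let $P'=\sem{\regr}^{-1}Q'$. The pair $(P',Q')$ refines the triple, so $P'\subseteq\sem{\regr}_m^{-1}Q'$ for some $m$. Given $(\sigma,\sigma')\in\sem{\regr}\rhd Q$, let $\eta(z)$ be the number of $\sigma'$. Then $\sigma\in P'^\eta$ and $Q'^\eta=\{\sigma'\}$, so $(\sigma,\sigma')\in\sem{\regr}_m$.

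For a loop-free command, $\sem{\regr}=\sem{\regr}_0$. For a star or a while loop, $\ran\sem{\regr}_0=\ran\sem{\regr}$: both are the set of all states for a star, and the set of states that are $\er$ or falsify the guard for a while loop. The condition then reduces to $\sem{\regr}=\sem{\regr}_m$ for some $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unavoidable}]
Let $e$ be a basic derivation with $L$ leaves for a command built from the atoms of $\mathsf{count}$, and let $b\ge0$. We claim that if $y\le b$ in the $\ok$ states of its pre, then $y\le b+L$ in the $\ok$ states of all its assertions. We argue by induction on $e$. At a leaf, $y$ is unchanged, reset or increased by one. At \ilrule{seq}, apply the inductive hypothesis to the two premises in turn. In the other rules, the pre of each premise is contained in the pre of the conclusion, and the post of the conclusion is contained in the union of the posts of the premises.

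A node of $d$ for the whole of $\mathsf{count}$ is an application of \ilrule{disj}, \ilrule{cons}, \ilrule{\erid} or \ilrule{seq}. So each leaf for the increment lies in the right subderivation of such a \ilrule{seq} node. The pre of that subderivation is the post of a valid triple for $\code{y := 0}$, so its $\ok$ states satisfy $y=0$. The claim with $b=0$ concludes the proof.
\end{proof}

\end{document}
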